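\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{\mathbf{R}Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\fd}{fd}
\DeclareMathOperator{\Gfd}{Gfd}
\DeclareMathOperator{\Gfcd}{Gfcd}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Co}{\mathrm{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cW}{\mathcal{W}}

\title[Gorenstein flat-cotorsion dimension: a short proof]
{A short proof that the Gorenstein flat-cotorsion dimension refines the Gorenstein flat dimension}
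\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Christensen, Estrada, Liang, Thompson, Wu and Yang proved that, over any ring, the Gorenstein flat-cotorsion dimension of a complex is computed by Ext when it is finite, and that it refines the Gorenstein flat dimension. Their proof uses a theorem of \v{S}aroch and \v{S}\v{t}ov\'{\i}\v{c}ek, which rests on singular compactness, and the cotorsion periodicity theorem. We give a short proof that uses neither. The first is replaced by an elementary argument with countable direct limits, and the second turns out to be unnecessary.
\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be an associative unital ring. Modules are left $R$-modules unless stated otherwise. Complexes are graded homologically and may be unbounded. We write
\[
\Co_n(X)=\operatorname{Coker}(X_{n+1}\to X_n),\qquad
\sup X=\sup\{i:\HH_i(X)\neq0\},
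\]
and $\Ext^i(M,N)=\HH_{-i}\RHom(M,N)$. A module $C$ is \emph{cotorsion} if $\Ext^1(F,C)=0$ for all flat $F$. We use the classes
\[
\cW=\{\text{flat cotorsion modules}\},\qquad
\cK=\{\text{cotorsion modules of finite flat dimension}\}.
\]

We recall the definitions of \cite{CELTWY}. A complex $F$ of flat modules is \emph{semi-flat} if $-\otimes F$ preserves acyclicity. A complex $W$ of cotorsion modules is \emph{semi-cotorsion} if $\Hom(A,W)$ is acyclic for every acyclic semi-flat $A$. A complex with both properties is \emph{semi-flat-cotorsion}. A \emph{replacement} of $M$ is a complex isomorphic to $M$ in the derived category.

A module is \emph{Gorenstein flat} if it is a cycle module of an acyclic complex $T$ of flat modules such that $E\otimes T$ is acyclic for every injective right module $E$. It is \emph{Gorenstein flat-cotorsion} if it is a cycle module of an acyclic complex $T$ of modules in $\cW$ such that $\Hom(T,V)$ and $\Hom(V,T)$ are acyclic for every $V\in\cW$. The dimensions $\fd M$, $\Gfd M$ and $\Gfcd M$ of a complex $M$ are the infima of the integers $n\ge\sup M$ such that, respectively,
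\begin{itemize}
\item $\Co_n(F)$ is flat for some semi-flat replacement $F$ of $M$ (see \cite[Thm.~2.4.F]{AF});
\item $\Co_n(F)$ is Gorenstein flat for some semi-flat replacement $F$ of $M$;
\item $\Co_n(W)$ is Gorenstein flat-cotorsion for some semi-flat-cotorsion replacement $W$ of $M$.
\end{itemize}
``Finite'' means $<\infty$. We prove the two main theorems of \cite{CELTWY}, including the supplements given there in Theorem~4.5 and Corollary~5.8.

\begin{main}\label{A}
Let $M$ be a complex with $\Gfcd M$ finite, and let $n\ge\sup M$ be an integer. The following are equivalent.
\begin{enumerate}
\item[(i)] $\Gfcd M\le n$.
\item[(ii)] $\Ext^i(M,V)=0$ for all $i>n$ and all $V\in\cW$.
\item[(iii)] $\Ext^i(M,K)=0$ for all $i>n$ and all $K\in\cK$.
\item[(iv)] $\Ext^{n+1}(M,K)=0$ for all $K\in\cK$.
\item[(v)] For every semi-flat-cotorsion replacement $W$ of $M$ and every $m\ge n$, the module $\Co_m(W)$ is Gorenstein flat-cotorsion.
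\end{enumerate}
\end{main}

\begin{main}\label{B}
For every complex $M$ one has
\[
\Gfcd M\le\Gfd M\le\fd M,
\]
and if one of these quantities is finite, then it equals those to its left. If $R$ is right coherent, then $\Gfcd M=\Gfd M$ for all $M$.
\end{main}

\subsection*{Previous work}
The proof in \cite{CELTWY} depends on two substantial theorems.

The first is the theorem of \v{S}aroch and \v{S}\v{t}ov\'{\i}\v{c}ek \cite[Cor.~4.12]{SS}. It gives that Gorenstein flat modules are Ext-orthogonal to $\cW$ and are closed under extensions, summands and kernels of epimorphisms. Its proof uses definable classes, stationarity conditions, induction on cardinals and a new version of Shelah's singular compactness theorem. The second is the cotorsion periodicity theorem of Bazzoni, Cort\'es-Izurdiaga and Estrada \cite{BCE}: acyclic complexes of cotorsion modules have cotorsion cycles. With these inputs, \cite{CELTWY} develops closure properties of Gorenstein flat-cotorsion modules and then treats $\Gfcd$, $\Gfd$ and $\fd$ by separate arguments.

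The comparison of the two kinds of total acyclicity was known earlier in the noetherian and coherent settings \cite{MS,CET}. Bennis \cite{Be} proved that $\Gfd$ refines $\fd$ for modules over any ring. For arbitrary rings, I know of no earlier proof of Theorem~\ref{B} that avoids \cite{SS}. Later work such as \cite{KS,St} continues to obtain these properties of Gorenstein flat modules from \cite{SS}.

\subsection*{What is new}
The statements are known; the contribution is the proof. Its main part is a one-page proof of the following result, which for acyclic $T$ is the orthogonality statement of \cite{SS}.

\begin{main}\label{C}
Let $T$ be a complex of flat modules such that $E\otimes T$ is acyclic for every injective right module $E$. Then $\Hom(T,V)$ is acyclic for every $V\in\cW$.
\end{main}

The proof, in Section~\ref{s:key}, uses Lazard's theorem, embeddings into injective modules and two recursions over the natural numbers.

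In Section~\ref{s:dim} a single argument then computes all three dimensions. It needs no general theorem on closure under extensions or summands. Cotorsion periodicity is not used anywhere, and neither is any result of \cite{CELTWY}, \cite{CET} or \cite{SS}. Closure of Gorenstein flat modules under extensions comes out as a by-product (Corollary~\ref{ext}).

\section{Background}

Beyond textbook homological algebra we use the following standard facts. Theorem~\ref{C} needs only (F1) and (F2). The existence statements in (F3) and (F4) are the usual foundations of flat--cotorsion theory, and \cite{CELTWY} uses them too.

\smallskip
\noindent\textbf{(F1)} A map from a finitely presented module to a flat module factors through a finitely generated free module (Lazard \cite{La}). Every complex is a direct limit of bounded complexes of finitely presented modules. Indeed, complexes are the graded modules over $R[\partial]/(\partial^2)$, and a graded module is a direct limit of finitely presented ones.

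\smallskip
\noindent\textbf{(F2)} If $C$ is cotorsion, then $\Ext^{\ge1}(F,C)=0$ for all flat $F$. Hence $\Ext^*(-,C)$ can be computed from flat resolutions, and $\Hom(A,C)$ is acyclic if $A$ is acyclic with flat cycle modules. Cotorsion modules are closed under extensions and cokernels of monomorphisms. For a right module $N$, put $N^+=\Hom_{\mathbb Z}(N,\mathbb Q/\mathbb Z)$. Then $\Ext^1(-,N^+)\cong\Tor_1(N,-)^+$, so $N^+$ is cotorsion.

\smallskip
\noindent\textbf{(F3)} Every module embeds in a cotorsion module with flat quotient, and is the quotient of a flat module by a cotorsion submodule \cite{BEE}. So a flat module embeds in a module in $\cW$ with flat quotient, and a module in $\cK$ has a finite resolution by modules in $\cW$. Dimension shifting along this resolution gives, for any complex $M$,
\begin{equation}\label{WK}
\Ext^{>n}(M,\cW)=0\quad\Longrightarrow\quad\Ext^{>n}(M,\cK)=0.
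\end{equation}

\smallskip
\noindent\textbf{(F4)} Every complex has a semi-flat-cotorsion replacement (\cite[Cor.~4.10]{Gi}; see \cite[Thm.~A.6]{NT}). The acyclic semi-flat complexes are the acyclic complexes with flat cycle modules \cite[Thm.~7.3]{CH}. The cone of a quasi-isomorphism of semi-flat complexes is such a complex. Applying this to a semi-projective resolution of a semi-flat complex $F$ shows that $\Hom(F,W)$ computes $\RHom(F,W)$ whenever $W$ is semi-cotorsion, for example a cotorsion module.

\section{Proof of Theorem \ref{C}}\label{s:key}

In this section $E$ denotes an injective right module and $V$ a module in $\cW$. Call a complex $T$ \emph{good} if its terms are flat and $E\otimes T$ is acyclic for all $E$.

For a finitely presented module $P$, the natural maps
\[
\Hom(P,R)\otimes V\to\Hom(P,V),\qquad
E\otimes P\to\Hom_{R^{\mathrm{op}}}(\Hom(P,R),E)
\]
are bijective, as one sees from a finite presentation of $P$. For a complex $X$ of finitely presented modules, put $D_i(X)=\HH_{-i}\Hom(X,R)$. This right module is contravariant in $X$. As $V$ is flat and $E$ is injective, we get isomorphisms, natural in $X$,
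\begin{equation}\label{dual}
\HH_{-i}\Hom(X,V)\cong D_i(X)\otimes V,\qquad
\HH_i(E\otimes X)\cong\Hom_{R^{\mathrm{op}}}(D_i(X),E).
\end{equation}
Thus the same modules $D_i(X)$ control the hypothesis and the conclusion of Theorem~\ref{C}.

\begin{lemma}\label{key}
For every good complex $T$ there is a chain map $\pi\colon S\to T$ such that $S$ is good, $\Hom(S,V)$ is acyclic for all $V$, and $\HH(N\otimes\pi)$ is surjective for every right module $N$.
\end{lemma}

\begin{proof}
Write $T=\varinjlim X^\lambda$, where the $X^\lambda$ are bounded complexes of finitely presented modules. Fix $\lambda$. We claim that for all sufficiently large $\mu$ the transition map $u\colon X^\lambda\to X^\mu$ has the following properties in every degree $i$:
\begin{enumerate}
\item[(a)] $u_i$ factors through a free module;
\item[(b)] $D_i(u)=0$.
\end{enumerate}
Both are trivial when $X^\lambda_i=0$. Since $X^\lambda$ is bounded, it suffices to treat one $i$.

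For (a), factor $X^\lambda_i\to T_i$ through a finitely generated free module $L$, and lift $L\to T_i$ to some $X^\mu_i$ with $\mu\ge\lambda$. The composite $X^\lambda_i\to L\to X^\mu_i$ and $u_i$ become equal in $T_i$. As $X^\lambda_i$ is finitely generated, they are equal after $\mu$ is increased.

For (b), choose an embedding $j\colon D_i(X^\lambda)\to E$ into an injective module. By \eqref{dual}, we may regard $j$ as an element of $\HH_i(E\otimes X^\lambda)$. Its image in $\HH_i(E\otimes X^\mu)$ is $j\circ D_i(u)$. Since
\[
\varinjlim_\mu\HH_i(E\otimes X^\mu)=\HH_i(E\otimes T)=0,
\]
this image vanishes for large $\mu$. As $j$ is injective, $D_i(u)=0$. This proves the claim.

Now choose $\lambda=\lambda_0\le\lambda_1\le\cdots$ so that each map $X^{\lambda_k}\to X^{\lambda_{k+1}}$ satisfies (a) and (b). Put $S^\lambda=\varinjlim_k X^{\lambda_k}$. By (a), each term of $S^\lambda$ is a direct limit of free modules, hence flat. By (b) and \eqref{dual}, the maps $X^{\lambda_k}\to X^{\lambda_{k+1}}$ induce zero on $\HH(E\otimes-)$ and on $\HH\Hom(-,V)$, for all $E$ and $V$. In particular, $S^\lambda$ is good.

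Consider the standard exact sequence
\[
0\to\bigoplus_kX^{\lambda_k}\xrightarrow{\,1-\mathrm{shift}\,}\bigoplus_kX^{\lambda_k}\to S^\lambda\to0.
\]
The terms of $S^\lambda$ are flat and $V$ is cotorsion, so the sequence
\[
0\to\Hom(S^\lambda,V)\to\prod_k\Hom(X^{\lambda_k},V)
\xrightarrow{\,1-\mathrm{shift}^*\,}\prod_k\Hom(X^{\lambda_k},V)\to0
\]
is exact as well. The map $\mathrm{shift}^*$ is zero on homology, so $1-\mathrm{shift}^*$ is a quasi-isomorphism. Hence $\Hom(S^\lambda,V)$ is acyclic.

Let $S=\bigoplus_\lambda S^\lambda$, with its canonical map $\pi$ to $T$. Then $S$ is good and $\Hom(S,V)$ is acyclic. Each map $X^\lambda\to T$ factors through $\pi$, and $\HH(N\otimes T)=\varinjlim\HH(N\otimes X^\lambda)$. So $\HH(N\otimes\pi)$ is surjective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
We must show that every chain map $f\colon T\to\Sigma^iV$ is null-homotopic. Let $T^1$ be the mapping cone of the map $\pi$ in Lemma~\ref{key}. Then:
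\begin{itemize}
\item $T^1$ is good, because $S$ and $T$ are;
\item $f$ extends to $T^1$, because $f\pi$ is null-homotopic;
\item $\HH(N\otimes T)\to\HH(N\otimes T^1)$ is zero for all $N$, because $\HH(N\otimes\pi)$ is surjective.
\end{itemize}
Repeating this gives complexes $T\subseteq T^1\subseteq T^2\subseteq\cdots$ and an extension of $f$ to their union $U$. The terms of $U$ are flat, and
\[
\HH(N\otimes U)=\varinjlim_k\HH(N\otimes T^k)=0
\]
for every right module $N$. Taking $N=R$ shows that $U$ is acyclic. Its cycle modules are flat, since $\Tor_1(N,\Co_n(U))=\HH_{n+1}(N\otimes U)=0$. By (F2), $\Hom(U,V)$ is acyclic. So the extension of $f$ is null-homotopic, and therefore so is $f$.
\end{proof}

The devices used here are classical: the first sequence is Milnor's telescope, and the iteration of cones is the one familiar from proofs of Brown representability. Passing to countably presented objects is also the strategy of \cite{SS}. Here, property (b) makes that passage elementary, and the cones replace the induction on cardinals.

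\section{One argument for three dimensions}\label{s:dim}

Fix a class $\cB$ of cotorsion modules that contains $\cW$. Let $\cG=\cG_\cB$ be the class of cycle modules of acyclic complexes $T$ of flat modules such that $\Hom(T,B)$ is acyclic for all $B\in\cB$. Relative Gorenstein classes of this kind are well known; see for example \cite[Def.~2.3]{ZM} for $\cB=\cW$. Put
\[
d_\cB(M)=\inf\{\,n\in\mathbb Z:\ n\ge\sup M,\ \Co_n(F)\in\cG_\cB
\text{ for some semi-flat replacement $F$ of $M$}\,\}.
\]

If $X$ is a complex of flat modules and $n\ge\sup X$, then $\cdots\to X_{n+1}\to X_n$ is a flat resolution of $\Co_n(X)$. So for every cotorsion module $C$,
\begin{equation}\label{shift}
\Ext^i(\Co_n(X),C)\cong\HH_{-n-i}\Hom(X,C)\qquad(i\ge1).
\end{equation}
If $X$ is a semi-flat replacement of $M$, the right side is $\Ext^{n+i}(M,C)$ by (F4). Formula \eqref{shift} also shows that the condition on $\Hom(T,B)$ in the definition of $\cG$ is equivalent to $\Ext^{\ge1}(Z,\cB)=0$ for all cycle modules $Z$ of $T$.

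\begin{lemma}\label{basic}
Let $G\in\cG$.
\begin{enumerate}
\item[(a)] $\Ext^{\ge1}(G,\cK)=0$.
\item[(b)] If $0\to X\to L\to G\to0$ is exact and $L$ is flat, then $X\in\cG$.
\item[(c)] If $0\to G\to X\to L\to0$ is exact and $L$ is flat, then $X\in\cG$.
\item[(d)] There is an embedding $G\subseteq V$ with $V\in\cW$ and $V/G\in\cG$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from \eqref{WK}. For (b), splice a projective resolution of $X$, the given sequence, and the right half of a complex defining $G$. The new cycle modules are $X$ and its syzygies, and they satisfy $\Ext^{\ge1}(-,\cB)=0$ by dimension shifting.

By definition, $G$ embeds in a flat module $F$ with $F/G\in\cG$. In (c), the pushout $Y$ of $F\leftarrow G\to X$ is an extension of $L$ by $F$, so it is flat. Since $Y/X\cong F/G$, part (b) gives $X\in\cG$. For (d), embed $F$ in some $V\in\cW$ with $V/F$ flat, and apply (c) to $0\to F/G\to V/G\to V/F\to0$.
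\end{proof}

The first paragraph of the next proof is the approximation argument of Auslander and Buchweitz \cite{AB}.

\begin{lemma}\label{descent}
Let $0\to G\to W_{r-1}\to\cdots\to W_0\to N\to0$ be exact, with $G\in\cG$ and all $W_i\in\cW$. If $\Ext^1(N,\cK)=0$, then $N\in\cG$.
\end{lemma}

\begin{proof}
We first show, without the hypothesis on Ext, that $N\cong X/K$ for some $X\in\cG$ and some submodule $K\in\cK$. For $r=0$ take $K=0$. For $r>0$, induction lets us write $N'=\operatorname{Ker}(W_0\to N)$ in this form, as $X'/K'$. Embed $X'\subseteq V'$ as in Lemma~\ref{basic}(d). Then $N'$ is a submodule of $K=V'/K'\in\cK$, with quotient $G'=V'/X'\in\cG$. The pushout $X$ of $K\leftarrow N'\to W_0$ lies in exact sequences
\[
0\to K\to X\to N\to0,\qquad 0\to W_0\to X\to G'\to0.
\]
The second splits by Lemma~\ref{basic}(a), so $X\cong G'\oplus W_0\in\cG$ by Lemma~\ref{basic}(c).

Now $\Ext^1(N,K)=0$ gives a retraction $X\to K$. Embed $X\subseteq V$ as in Lemma~\ref{basic}(d). The retraction extends to $V$, because $\Ext^1(V/X,K)=0$. So $K$ is a summand of $V$, and $V/K$ is flat. Apply Lemma~\ref{basic}(b) to $0\to N\to V/K\to V/X\to0$.
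\end{proof}

\begin{proposition}\label{dim}
Let $d_\cB(M)$ be finite and let $n\ge\sup M$ be an integer. Then conditions {\rm(ii)}, {\rm(iii)} and {\rm(iv)} of Theorem~\ref{A} are each equivalent to each of the following.
\begin{enumerate}
\item[(i$'$)] $d_\cB(M)\le n$.
\item[(v$'$)] $\Co_m(W)\in\cG$ for every semi-flat-cotorsion replacement $W$ of $M$ and every $m\ge n$.
\end{enumerate}
In particular, if $d_\cB(M)$ is finite, then
\begin{equation}\label{formula}
d_\cB(M)=\inf\{\,n\in\mathbb Z:\ n\ge\sup M,\ \Ext^{>n}(M,\cW)=0\,\}.
\end{equation}
\end{proposition}

\begin{proof}
The implication (i$'$)$\Rightarrow$(ii) follows from \eqref{shift}, and (ii)$\Rightarrow$(iii) is \eqref{WK}. The implication (iii)$\Rightarrow$(iv) is trivial, and (v$'$)$\Rightarrow$(i$'$) holds because a semi-flat-cotorsion replacement exists.

Assume (iv), and let $W$ be a semi-flat-cotorsion replacement of $M$. By Lemma~\ref{basic}(b), for any semi-flat replacement $F$ and any $i\ge\sup M$, the condition $\Co_i(F)\in\cG$ implies $\Co_{i+1}(F)\in\cG$. So it suffices to prove $\Co_n(W)\in\cG$, and we may choose $F$ and $g\ge n$ with $\Co_g(F)\in\cG$.

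By (F4), an isomorphism $F\to W$ in the derived category is represented by a chain map, and its cone $A$ is acyclic with flat cycle modules. Since $\HH_{g+1}(F)=0$, the sequence $0\to W\to A\to\Sigma F\to0$ induces an exact sequence
\[
0\to\Co_{g+1}(W)\to\Co_{g+1}(A)\to\Co_g(F)\to0.
\]
The middle term is flat, so $\Co_{g+1}(W)\in\cG$ by Lemma~\ref{basic}(b). By (iv) and \eqref{shift} we have $\Ext^1(\Co_n(W),\cK)=0$. Lemma~\ref{descent}, applied to
\[
0\to\Co_{g+1}(W)\to W_g\to\cdots\to W_n\to\Co_n(W)\to0,
\]
now gives $\Co_n(W)\in\cG$.
\end{proof}

\section{Proofs of Theorems \ref{A} and \ref{B}}

It remains to recognize each of the three dimensions as some $d_\cB$. For $\Gfcd$ we need the following lemma. Its first part uses only the definition of a semi-cotorsion complex, and it is the reason that cotorsion periodicity is not needed.

\begin{lemma}\label{cot}
Let $W$ be semi-flat-cotorsion and let $n\ge\sup W$. Then $\Co_n(W)$ is cotorsion. Moreover, it is Gorenstein flat-cotorsion if and only if it lies in $\cG_\cW$.
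\end{lemma}

\begin{proof}
We may assume $n=0$. Let $L$ be flat, and let
\[
A=(\cdots\to A_0\to A_{-1}\to L\to0)
\]
be an augmented projective resolution, with $L$ in degree $-2$. Put $\Omega=\Co_0(A)\subseteq A_{-1}$. To prove $\Ext^1(L,\Co_0(W))=0$, we must extend a given map $\alpha\colon\Omega\to\Co_0(W)$ to $A_{-1}$.

By the comparison theorem, $\alpha$ lifts to maps $f_i\colon A_i\to W_i$ for $i\ge0$. Since $W_{-1}$ is cotorsion, the composite $\Omega\to\Co_0(W)\to W_{-1}$ extends to $f_{-1}\colon A_{-1}\to W_{-1}$. Then $\partial f_{-1}$ kills $\Omega$ and induces $f_{-2}\colon L\to W_{-2}$. This defines a chain map $f\colon A\to W$. It has a null-homotopy $h$, because $A$ is acyclic and semi-flat. From $f_0=\partial h_0+h_{-1}\partial$ we see that $h_{-1}$, followed by $W_0\to\Co_0(W)$, extends $\alpha$. This proves the first assertion.

Gorenstein flat-cotorsion modules lie in $\cG_\cW$ by definition. Conversely, let $\Co_0(W)\in\cG_\cW$. Repeated use of Lemma~\ref{basic}(d) gives an acyclic complex
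\[
T=(\cdots\to W_1\to W_0\to V_{-1}\to V_{-2}\to\cdots)
\]
of modules in $\cW$, with $\Co_0(T)=\Co_0(W)$ and $\Co_i(T)\in\cG_\cW$ for $i\le0$. The latter also holds for $i>0$ by Lemma~\ref{basic}(b). So $\Hom(T,V)$ is acyclic for all $V\in\cW$. The modules $\Co_i(T)$ are cotorsion for $i\ge0$ by the first assertion, and hence for $i<0$ by (F2). So $\Hom(V,T)$ is acyclic too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
The definitions give $d_\cW(M)\le\Gfcd M$ for every complex $M$. Conversely, if $d_\cW(M)\le n$, then Proposition~\ref{dim}(v$'$) and Lemma~\ref{cot} give $\Gfcd M\le n$. So $\Gfcd=d_\cW$. By Lemma~\ref{cot}, Theorem~\ref{A} is now the case $\cB=\cW$ of Proposition~\ref{dim}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Let $\cC$ be the class of all cotorsion modules, and let
\[
\cE=\cW\cup\{E^+: E\text{ an injective right module}\}.
\]
Then $\cW\subseteq\cE\subseteq\cC$. Since $\Hom(T,E^+)\cong(E\otimes T)^+$, Theorem~\ref{C} shows that $\cG_\cE$ is exactly the class of Gorenstein flat modules. The class $\cG_\cC$ contains all flat modules. It contains no others, because $\Ext^1(G,N^+)\cong\Tor_1(N,G)^+$. Hence
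\[
\Gfcd=d_\cW,\qquad \Gfd=d_\cE,\qquad \fd=d_\cC.
\]
Enlarging $\cB$ shrinks $\cG_\cB$, which gives the two inequalities. If one of the three dimensions is finite, then so are those to its left. They are then all equal to the right side of \eqref{formula}, which does not depend on $\cB$.

Finally, if $R$ is right coherent, then $E^+$ is flat for every injective right module $E$ \cite[Thm.~1]{CS}. So $\cE=\cW$, and $\Gfd=\Gfcd$.
\end{proof}

The following result of \cite{SS} was not needed above, but it now has a short proof.

\begin{corollary}\label{ext}
Over any ring, the class of Gorenstein flat modules is closed under extensions.
\end{corollary}

\begin{proof}
This class is $\cG_\cE$. Let $0\to G'\to G\to G''\to0$ be exact with $G',G''\in\cG_\cE$. Then $\Ext^{\ge1}(G,\cE)=0$. Embed $G'\subseteq V'$ and $G''\subseteq V''$ as in Lemma~\ref{basic}(d). The first embedding extends to $G$ by Lemma~\ref{basic}(a). By the snake lemma, $G$ embeds in $V'\oplus V''$, and the quotient is again an extension of two modules in $\cG_\cE$. Repeat this, and splice with a projective resolution of $G$. The result is an acyclic complex of flat modules whose cycle modules all satisfy $\Ext^{\ge1}(-,\cE)=0$. So $G\in\cG_\cE$.
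\end{proof}

\end{document}
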